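\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}

\title[On subalgebras of the Weyl algebra]{On subalgebras of the Weyl algebra:\\ a noncommutative L\"uroth theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider subalgebras of the first Weyl algebra $A_1$ over an algebraically
closed field of characteristic zero. We prove that the quotient division ring of
every noncommutative subalgebra is isomorphic to the first Weyl skew field. No
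finiteness condition is imposed on the subalgebra or on its algebra of symbols.
In particular, the subalgebras of $A_1$ acting irreducibly on polynomials form a
single birational class.
\end{abstract}

\maketitle

\subsection*{Introduction}

Let $\Bbbk$ be an algebraically closed field of characteristic zero. The first
Weyl algebra $A_1=\Bbbk\langle x,\partial\mid \partial x-x\partial=1\rangle$ acts
irreducibly on $\Bbbk[x]$, and $\mathbb M_N(A_1)$ acts irreducibly on
$\Bbbk[x]^N$. The Burnside Theorem fails for these modules: many proper
subalgebras are irreducible as well.

One example is $\Bbbk+\partial A_1$. Its associated graded algebra
$\Bbbk+y\Bbbk[x,y]$ is not finitely generated. Another one is generated by
$x(\partial+1)$ and $(\partial+1)^n-1$, $n\ge2$. It is irreducible because the
first operator raises the degree by one and the second lowers it by one. It is
fixed by an automorphism of order $n$, so its quotient division ring is a proper
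subring of the Weyl skew field $D_1=Q(A_1)$.

The irreducible subalgebras of $\mathbb M_N(A_1)$ that come from conformal
algebras were determined by Kolesnikov \cite{Ko1,Ko2}, in accordance with a
conjecture of \cite{BKL}. The main step was extended in \cite{Ko3} to conformal
algebras over a linear algebraic group. The problem of describing all
irreducible subalgebras was posed in \cite{Ko1}, and \cite{Ko3} records it as
unsolved already in the case $N=1$.

The examples suggest asking first which division rings $Q(S)$ occur. For
subalgebras of $\Bbbk[x,y]$ this is answered by the theorems of L\"uroth and
Castelnuovo. For $A_1$ the question belongs to the birational classification of
noncommutative surfaces proposed by Artin \cite{Ar}. Bell \cite{Be} proved that
$D_1$ has finite dimension over $Q(S)$ whenever $S$ is noncommutative. The
isomorphism $Q(S)\simeq D_1$ is known for rings of invariants of finite groups
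\cite{AD} and for noncommutative deformations of Kleinian singularities
\cite{CB}. For invariants of higher Weyl algebras see \cite{FS,Ti}.

We answer the question for all noncommutative subalgebras
(Theorem~\ref{thm:main}): {\em if $S\subseteq A_1$ is noncommutative, then
$Q(S)\simeq D_1$; if $S$ is also finitely generated, then the isomorphism can be
chosen to carry $S$ into $\Bbbk(x)[\partial]$.} This solves the above problem for
$N=1$ up to birational equivalence. We do not list the subalgebras themselves,
and we do not treat $N>1$.

The main difficulty is that $S$ comes with no noetherian projective model. We
use reduction modulo $p$, as in \cite{Ar,Ti,Ts,BK}, to attach to $S$ an open
commutative surface $U$ (Sections 1, 2). Comparing the growth of $S$ with its
reduced traces, we show that $U$ has negative logarithmic Kodaira dimension
(Section~3). The Miyanishi--Tsunoda theorem \cite{MT} then realizes the
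reductions of $S$ by differential operators on a line (Section~4). The
coefficients of these operators may have degrees growing with $p$. Sections 5
and 6 bound the degrees after a conjugation.

Several ideas are borrowed. Inequality \eqref{eq:orth} is modelled on the
orthogonality estimate of \cite{BDPP}, and semigroups of values are used as in
\cite{KK}. The bundles of Section~4 are a variant of the full sheaves of
\cite{AV,Es}. Section~6 uses Sato's dressing operator (see \cite{SW}).

\subsection{Reduction modulo $p$}

Subalgebras are assumed to contain $1$; adjoining it does not change the
quotient ring. A subalgebra $S$ of $A_1[h^{-1}]$, $0\ne h\in\Bbbk[x]$, has finite
Gelfand--Kirillov dimension, so it is an Ore domain. We use two known facts.
\begin{itemize}
\item[(F1)] A finitely generated domain over $\Bbbk$ of at most linear growth is
commutative (\cite{SmW} and Tsen's theorem).
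\item[(F2)] $D_1$ is finite-dimensional, on either side, over each of its
noncommutative division subalgebras \cite[Theorem 1.4]{Be}.
\end{itemize}

Let $\Bbbk_p=\overline{\mathbb F}_p$. Fix a nonprincipal ultrafilter on the set
of prime numbers; the words ``almost all $p$'' refer to it. Until
Theorem~\ref{thm:main}, $\Bbbk$ is the ultraproduct of the fields $\Bbbk_p$, so
$\Bbbk\simeq\mathbb C$. An object given by finitely many elements of $\Bbbk$ has
reductions over $\Bbbk_p$ for almost all $p$. We mark them by an index $p$, which
is omitted when no confusion arises. Conversely, a family of polynomials or
rational functions over the fields $\Bbbk_p$ that is {\em bounded}, i.e., has
bounded degrees, defines such an object over $\Bbbk$. Every statement involving
$p$ is asserted for almost all $p$, once the data over $\Bbbk$ have been fixed.

Let $S=\Bbbk\langle a_1,\dots,a_r\rangle$ be noncommutative and $Q=Q(S)$. Denote
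by $S_p$ the algebra generated by the reductions of the $a_i$, and put
$Q_p=Q(S_p)$. The algebra $A_1(\Bbbk_p)$ is Azumaya of degree $p$ over
$\Bbbk_p[X,Y]$, where $X=x^p$, $Y=\partial^p$. Put $K=\Bbbk(X,Y)$ and
$\omega=dY\wedge dX$.

\begin{lem}\label{lem:index}
Suppose $S\subseteq A_1[h^{-1}]$, and let $n$ be the right dimension of $D_1$
over $Q$. Then the centre $L_p$ of $Q_p$ is a subfield of index $n$ in $K_p$, and
$D_1(\Bbbk_p)=Q_p\otimes_{L_p}K_p$. Moreover, $df\wedge dg/\omega\in L_p$ for all
$f,g\in L_p$.
\end{lem}

\begin{proof}
A finite-dimensional right $Q$-subspace of $D_1$ stable under $A_1$ is stable
under $D_1$. Hence $D_1$ has a right basis $b_1=1,b_2,\dots,b_n\in A_1$. Define
$\varphi:D_1\to\mathbb M_n(Q)$ by $ab_j=\sum_ib_i\varphi_{ij}(a)$. For the
standard columns $e_j$ we have
\[
\varphi(b_j)e_1=e_j,\qquad \varphi(a_i)e_1=e_1a_i .
\]
The restriction of $\varphi$ to $A_1[h^{-1}]$ is given by finitely many matrices
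and identities, so it survives reduction together with these formulas. Thus
$\sum b_jQ_p$ is stable under $A_1(\Bbbk_p)$ and equals $D_1(\Bbbk_p)$. If
$\sum b_jc_j=0$ with $c_j\in S_p$, we apply $\varphi$, evaluate at $e_1$, and get
$c_j=0$. So the $b_j$ form a basis over $Q_p$, the map $\varphi$ extends to
$D_1(\Bbbk_p)$, and $Q_p=\{a\mid\varphi(a)e_1=e_1a\}$.

Since the degree $p$ is prime, the noncommutative subalgebra $K_pQ_p$ is all of
$D_1(\Bbbk_p)$. This gives the first assertion.

All the coefficients involved lie in a smooth $\mathbb Z$-subalgebra of $\Bbbk$.
So the above data lift to the ring $W_2$ of Witt vectors of length two over
$\Bbbk_p$. Let $\tilde D$ be the localization of $A_1(W_2)$ at the elements that
are nonzero modulo $p$. Then $\varphi$ extends to
$\tilde D\to\mathbb M_n(\tilde D)$. The subring
$\{a\in\tilde D\mid\varphi(a)e_1=e_1a\}$ contains the $a_i$ and is closed under
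inversion in $\tilde D$, so it maps onto $Q_p$. Lift $f,g\in L_p$ to this subring
and write $[\tilde f,\tilde g]=p\tilde c$. The reduction $c$ of $\tilde c$
satisfies $\varphi(c)e_1=e_1c$, so $c\in Q_p$. Finally,
$c=\pm df\wedge dg/\omega$ (see \cite{BK}).
\end{proof}

From now on $S\subseteq A_1$. By (F1), $S$ has two elements of equal total degree
with non-proportional, hence algebraically independent, leading forms. We assume
that these are $a_1,a_2$. Then $[a_1,a_2]\ne0$.

In a division algebra of degree $p$, the reduced norm $\Nrd a$ is a product of
$p$ conjugates of $a$ (Wedderburn). So for any valuation with commutative graded
ring,
\begin{equation}\label{eq:lead}
\Nrd a\ \text{ and }\ a^p\ \text{ have the same leading term.}
\end{equation}
Applied to the total degree, this shows that the family $\Nrd a_p$ is bounded for
$a\in D_1$. We obtain a multiplicative map $N:D_1\to K$, and $N(a_1),N(a_2)$ are
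algebraically independent.

For a field $F$ of characteristic $p$ there is an additive map
$\Psi:\Omega^1_F\to\Br F$, compatible with field extensions and vanishing on
exact forms, such that $\Psi(f\,dg/g)$ is the class of the cyclic algebra $[f,g)$
\cite[\S9.2]{GS}. Equivalently, $\Psi(v\,du)$ is the class of
\begin{equation}\label{eq:weyl}
F\langle\tau,\partial\mid\tau^p=u,\ \partial^p=v,\ [\partial,\tau]=1\rangle .
\end{equation}
A form regular on a local ring gives an Azumaya algebra over it. A closed
rational form on the plane over $\Bbbk$ equals $df+\sum c_i\,dg_i/g_i$ with
$c_i\in\Bbbk$, so $\Psi$ kills its reductions.

\begin{prop}\label{prop:L}
The fields $L_p$ are the reductions of a subfield $L\subseteq K$ of finite index,
and $N(Q)\subseteq L$. There is $\eta\in\Omega^1_L$ such that $d\eta=\omega$ and
$[Q_p]=\Psi(\eta)$.
\end{prop}

\begin{proof}
Take a primitive element of $K$ over $L_0=\Bbbk(N(a_1),N(a_2))$. The field $L_p$
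is generated over $L_{0,p}$ by the coefficients of a factor of its minimal
polynomial. These coefficients are bounded, which gives $L$. By
Lemma~\ref{lem:index}, $\omega\in\Omega^2_L$. Put
$\eta=\frac1n\mathrm{Tr}_{K/L}(Y\,dX)$. Then $d\eta=\omega$, so $\eta-Y\,dX$ is
closed. Hence $\Psi(\eta)$ and $[Q_p]$ agree over $K_p$. They are $p$-torsion and
$p\nmid n$, so they are equal.
\end{proof}

A {\em model\/} is a smooth projective surface with function field $L$. A
{\em prime divisor\/} is an irreducible curve on a model, identified with its
valuation. Put $\alpha(B)=1+\ord_B\omega$.

Let $E$ be a smooth curve on a model, $c\in E$, and let $t,z$ be local
coordinates at $c$ with $E=\{t=0\}$. For $g\in L^*$ put $\nu_c(g)=(n,i)$, where
$n=\ord_Eg$ and $i=\ord_c(t^{-n}g|_E)$. Put also
$\kappa_c=\nu_c\big(tz\,\omega/(dt\wedge dz)\big)$.

\begin{lem}\label{lem:local}
{\rm 1.} If $\alpha(E)>0$, then the completion of $Q_p$ at $E$ is split.

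{\rm 2.} If $\alpha(E)\le0$, then it is a division algebra with commutative
residue field.

{\rm 3.} If $\alpha(E)<0$, then its graded ring is commutative. If $a\in Q_p$ and
$\nu_c(\Nrd a)=p\lambda-\kappa_c$ with $\lambda\in\mathbb Z^2$, then
$\nu_c(\Trd a)=\lambda-\kappa_c$.
\end{lem}

\begin{proof}
Write $\alpha=\alpha(E)$. Exact forms and forms regular along $E$ do not affect
the completed algebra, since $\Br\Bbbk_p(E)=0$. Modulo such forms, in
$\Bbbk(E)((t))$ we have $\eta\equiv h\,dt/t+\sum_{i<0}t^i\theta_i$, where $h$ is
a function and the $\theta_i$ are forms on $E$. We approximate these expressions
by elements of $L$ before reducing them.

If $\alpha\ge0$, then all $\theta_i$ vanish, and $h$ is constant exactly when
$\alpha>0$. A nonconstant bounded $h$ has a pole of order prime to $p$, so
$[h,t)$ is a division algebra whose residue field is an Artin--Schreier
extension. This settles the case $\alpha\ge0$.

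If $\alpha<0$, then $\eta\equiv h\,dt/t+v\,du_0$, where $\ord_Ev=\alpha$ and
$u_0|_E$ is nonconstant. For $u=u_0-h/(\alpha v)$ we get $\eta\equiv v\,du$. Give
$\tau$ and $\partial$ in \eqref{eq:weyl} the weights $0$ and $\alpha/p$. The
graded ring is obtained from that of $L_p$ by adjoining $p$th roots of $u$ and
$v$. It is a commutative domain, so the weights define a valuation.

Let $a=\sum_{0\le i,j<p}c_{ij}\tau^i\partial^j$. All these monomials except
$\tau^{p-1}\partial^{p-1}$ are commutators, and the latter has trace $-1$. So
$\Trd a=-c_{p-1,p-1}$. Up to terms of higher order in $t$, the form
$\Nrd(a)\,\omega$ equals $\sum c_{ij}^pu^iv^j\,dv\wedge du$ by \eqref{eq:lead}.
The Cartier operator sends this form to $c_{p-1,p-1}\,dv\wedge du$. On the other
hand, it sends $\sum f_{ij}^pt^iz^j\,\frac{dt}t\wedge\frac{dz}z$ to
$\sum f_{pi,pj}t^iz^j\,\frac{dt}t\wedge\frac{dz}z$. Comparing the two expressions
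proves the last claim.
\end{proof}

\subsection{Polar divisors of trace rings}

Divisors on different models are identified by pull-back. Inequalities and
intersection numbers are taken on a sufficiently high common model. A prime
divisor in such a formula means the irreducible curve on that model.

Fix $p$ and a finite-dimensional space $V\ni1$ generating $S_p$. Put
$R=\bigoplus_lV^lt^l\subset Q_p[t]$. Let $T\subset L_p[t]$ be the graded algebra
generated by the coefficients of the reduced characteristic polynomials of
elements of $R$. By the theory of trace rings \cite[\S13.9]{MR}, $T$ is finitely
generated with fraction field $L_p(t)$, the $T$-module $TR$ is finite, and $R$
contains a nonzero homogeneous ideal of $TR$. For a prime divisor $B$ of $L_p$
put
\[
z_V(B)=\max\{-p\ord_B(g)/l\mid 0\ne gt^l\in T,\ l>0\}.
\]
These numbers are the coefficients of an effective $\mathbb Q$-divisor $Z_V$. A
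multiple of $Z_V$ is free of base points, so $Z_V$ is nef.

\begin{lem}\label{lem:Z}
{\rm 1.} For $a\in V^l$ we have $\dv\Nrd a+lZ_V\ge0$ and
$\dv\Trd a+(l/p)Z_V\ge0$. If $V^l\subseteq V'$, then $lZ_V\le Z_{V'}$.

{\rm 2.} $Z_V^2\le\liminf_l2\dim V^l/l^2$.

{\rm 3.} If $S_p$ is contained in an order over the local ring of $B$, then
$z_V(B)=0$. Otherwise $z_V(B)\ge1$.

{\rm 4.} If $z_V(B)=0$ and $Q_p$ splits at $B$, then $Z_V\cdot B=0$ or
$Z_V\cdot B\ge1$.
\end{lem}

\begin{proof}
Choose a norm on the completion of $Q_p$ at $B$, compatible with
$|g|=e^{-\ord_Bg}$, and put $z=z_V(B)$. Since $TR$ is finite over $T$,
\begin{equation}\label{eq:norm}
\log\|V^l\|\le lz/p+O(1).
\end{equation}
The common ideal of $R$ and $TR$ gives the opposite estimate, so
$l^{-1}\log\|V^l\|\to z/p$. This yields the second part of 1; the first part
holds by definition. The same ideal gives $\dim V^{l+l_0}\ge\dim(TR)_l$ for some
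$l_0$. As $TR$ has rank $p^2$ over $T$, the right-hand side is asymptotic to
$p^2(Z_V/p)^2l^2/2$. This proves 2.

If $Q_p$ does not split at $B$, then $z=\max_{a\in V}(-\ord_B\Nrd a)$ is an
integer, and 3 follows. If it splits, take a lattice $\Lambda$ in the
$p$-dimensional representation. By \eqref{eq:norm}, $V^l\Lambda/\Lambda$ has
length at most $lz+O(1)$. If $z<1$, two consecutive lattices $V^l\Lambda$
coincide. Then $S_p$ preserves a lattice and $z=0$.

For 4, reduce this lattice modulo $B$ to get $S_p\to\mathbb M_p(\Bbbk_p(B))$. The
number $Z_V\cdot B$ is the sum, over the places $c$ of $B$, of the numbers
$\max(-p\ord_c(g|_B)/l)$, $gt^l\in T$. By the same argument, each of them is
zero or at least $1$.
\end{proof}

Let $V_0$ be the span of $1,a_1,\dots,a_r$, and write $Z$ for the divisor
attached to its reduction. Note that $Z$ depends on $p$ and is not known to be
bounded.

\begin{defn}
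A prime divisor $B$ of $L$ is {\em good\/} if $\alpha(B)=1$ and, for almost all
$p$, $z_{V_0}(B)=0$ and $Z\cdot B>0$.
\end{defn}

Let $H$ be the polar divisor of the linear system spanned by $1,N(a_1),N(a_2)$.
It is nef and big, and $H\le Z$.

\begin{lem}\label{lem:U}
There is a model $\mathcal X$ on which every good prime divisor is a curve and
the remaining curves form a simple normal crossings divisor. This divisor is not
negative definite. For some $\mu>0$ we have $Z\cdot B\ge\mu\deg B$ for all good
$B$, where degrees refer to a fixed ample divisor on $\mathcal X$.
\end{lem}

\begin{proof}
Let $\delta$ be the largest total degree of the $a_i$. If $gt^l\in T$, then
$g\in\Bbbk_p[X,Y]$ has degree at most $l\delta/p$. So the pull-back of $Z$ to
$K_p$ is at most $\delta$ times the line at infinity. Hence the direct image
$Z_0$ of $Z$ on a fixed model $\mathcal X_0$ is at most a divisor independent of
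$p$.

Write $Z=Z_0-\sum m_iE_i$, where the $E_i$ are the total transforms of the
exceptional curves of a sequence of blow-ups. Since $Z^2\ge0$, the sum
$\sum m_i^2$ is bounded. If $Z\cdot B\ge1$, then by nefness $m_i=Z\cdot E_i\ge1$
for every blow-up needed to produce $B$. So all such $B$ appear after a bounded
number of blow-ups. These blow-ups define a model over $\Bbbk$. By Lemmas
\ref{lem:local}(1) and \ref{lem:Z}(4), it contains all good prime divisors.

On any sufficiently high model, $H\cdot B\ge\mu\deg B$ for all but finitely many
curves, because $H$ is big. If $z_{V_0}(B)=0$, then $Z\cdot B\ge H\cdot B$. So
only finitely many curves are not good, and we make them cross normally by
further blow-ups. They include the support of $H$. For the finitely many good
curves excluded from the estimate we use $Z\cdot B\ge1$ and decrease $\mu$.
\end{proof}

Denote by $U$ the complement of this normal crossings divisor. The form $\omega$
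has neither zeros nor poles on $U$. The reduced characteristic polynomials of
elements of $S_p$ have coefficients regular on $U_p$.

\subsection{Filtrations of finite volume}

Let $E$ be a prime divisor with $\alpha(E)<0$. By Lemma~\ref{lem:local},
$\deg_Ea=-\ord_EN(a)$ is a degree function on $Q$. It filters every subspace
$M\subseteq Q$ by subspaces $M_{\le j}$ with quotients $\gr_jM$. By
\eqref{eq:lead}, the leading term of $N(a)$ along $E$ depends additively on the
class of $a$ in $\gr_jQ$, and it is semilinear with respect to the Frobenius
automorphism of $\Bbbk$. So $\gr_jM$ is identified with a space, of the same
dimension, of rational sections of $\mathcal O_E(jE)$.

\begin{defn}
We say that $E$ has {\em finite volume\/} if $\alpha(E)<0$ and
$\dim S_{\le j}=O(j^2)$.
\end{defn}

For example, the restriction to $L$ of the line at infinity has finite volume.
Indeed, $\alpha$ is multiplied by the ramification index in a finite extension,
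and the corresponding degree is proportional to the total degree.

Suppose $E$ has finite volume. Then $S_{\le0}=\Bbbk$, since it is a
finite-dimensional domain. For $c\in E$ put
\[
\Delta_c=\sup\{-i/j\mid(-j,i)=\nu_c(N(s)),\ s\in S\setminus\Bbbk\},\qquad
d=E^2+\sum_c\Delta_c .
\]
Only finitely many $\Delta_c$ are negative. If $\gr_jS\ne0$, define
$\Delta^{(j)}_c$ and $d_j$ in the same way, using only elements of degree $j$.
Then $jd_j$ is the degree of the moving part of the linear system $\gr_jS$.
Moreover, $d_j\le d$, and $d_j\to d$ as $j$ runs through the factorials. Limits
in $j$ are always taken along this sequence.

Fix $j_0$ with $V_0\subseteq S_{\le j_0}$. For $j\ge j_0$ with $\gr_jS\ne0$, put
$Z_j=Z_V/j$, where $V$ is the reduction of $S_{\le j}$. The coefficient of $E$ in
$Z_j$ is $1$, and $Z\le2j_0Z_j$.

\begin{prop}\label{prop:vol}
We have $0<d<\infty$, $\dim S_{\le n}=dn^2/2+o(n^2)$, and $Z_j^2\le d$. Let $D$
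be an effective $\mathbb Q$-divisor on a model of $L$ such that $D\le mZ$, and
let $e$ be its coefficient at $E$. Then
\begin{equation}\label{eq:orth}
Z_j\cdot D\le ed+2mj_0(d-d_j).
\end{equation}
\end{prop}

\begin{proof}
Norms of elements of $S_{\le j}$ are sections of $jZ_j$, so
$d_j\le Z_j\cdot E\le Z_j^2$. The reduction of a basis of $S_{\le j}$ is induced
by a ring homomorphism on the coefficients, so it does not increase the
dimension of any power of this space. By Lemma~\ref{lem:Z}(2),
$Z_j^2\le\liminf2\dim S_{\le n}/n^2$. Hence $d$ is finite and does not exceed
this limit. Conversely, $\dim\gr_nS\le dn+1$. This proves the asymptotic formula
and $Z_j^2\le d$. The monomials $a_1^ia_2^k$ are independent, so $d>0$.

Now $Z_j\cdot(Z_j-E)\le d-d_j$ and $D-eE\le2mj_0(Z_j-E)$. Since $Z_j$ is nef,
\eqref{eq:orth} follows.
\end{proof}

Define a linear function on $\mathbb Z^2$ by $\ell_c(n,i)=i-n\Delta_c$. Write
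$\ell_c(g)=\ell_c(\nu_c(g))$ for $g\in L^*$, and $\ell_c(a)=\ell_c(N(a))$ for
$a\in Q^*$. These numbers and $d$ do not depend on the model. We have
$\ell_c\ge0$ on $S\setminus\{0\}$, and
\begin{equation}\label{eq:sum}
\sum_c\ell_c(g)=-d\ord_Eg .
\end{equation}

Let $\mathcal T$ be the ring of all $g\in L$ such that $\dv g+mZ\ge0$ for some
$m$ independent of $p$. It is integrally closed in $L$, and
$N(S)\subseteq\mathcal T\subseteq\Bbbk[X,Y]$.

\begin{lem}\label{lem:T}
{\rm 1.} If $0\ne g\in\mathcal T$, then $\ell_c(g)\ge0$ for all $c$.

{\rm 2.} Let $\lambda=(-j,i)\in\mathbb Z^2$, $0<\ell_c(\lambda)<dj$, and
$0\ne s_0\in S$. There is $g\in\mathcal T$ such that $\nu_c(g)=\lambda-\kappa_c$
and $g_p\in\Trd(s_0S_p)$.
\end{lem}

\begin{proof}
1. Assume $\ell_c(g)<0$. The ratio $\ell_c(s)/\deg_Es$, $s\in S$, can be made
arbitrarily small. So, replacing $g$ by a product of powers of $g$ and $N(s)$, we
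may assume $\ord_Eg<0$. For a large factorial $e$, consider $N(S_{\le e})$
together with the power of $g$ that has order $-e$ along $E$. Their leading terms
span a linear system whose moving part has degree greater than $ed$. The polar
divisor $D$ of these functions is nef, has coefficient $e$ at $E$, and is at most
a multiple of $Z$. Thus $ed<D\cdot E\le D\cdot Z_j$ for all $j$, which
contradicts \eqref{eq:orth}.

2. By \eqref{eq:sum}, the semigroup $\Sigma=\nu_c(N(S\setminus\{0\}))$ lies in
the cone $0\le\ell_c(-j,i)\le dj$. The part of the cone with $j\le n$ has area
$dn^2/2$ and contains $\dim S_{\le n}$ points of $\Sigma$. By
Proposition~\ref{prop:vol}, $\Sigma$ generates $\mathbb Z^2$ and spans a dense
subcone. Choose a finitely generated subsemigroup that generates $\mathbb Z^2$
and has $\lambda$ in the interior of its cone. It contains all lattice points of
a translate of that cone \cite[\S1]{KK}. So for large $p$ the point
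$p\lambda-\kappa_c-\nu_c(N(s_0))$ is a sum of $O(p)$ of its generators.

We obtain $s\in s_0V_0^{mp}$, with $m$ independent of $p$, such that
$\nu_c(\Nrd s)=p\lambda-\kappa_c$. The polynomials $g_p=\Trd s$ are bounded. They
have the required properties by Lemmas \ref{lem:local}(3) and \ref{lem:Z}(1).
\end{proof}

\begin{prop}\label{prop:edge}
Suppose $\ell_c(\kappa_c)>0$. Then $\ell_c(\kappa_c)\le1$, and $\ell_c(f)\ge0$
for every nonzero regular function $f$ on $U$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:T}, $\ell_c(\lambda)\ge\ell_c(\kappa_c)$ for all lattice points
$\lambda$ inside the cone. Hence $\Delta_c$ is rational and
$\ell_c(\kappa_c)=1/m$, where $m$ is the denominator of $\Delta_c$. The same
lemma, with $s_0=[a_1,a_2]$, gives $g_1,g_2,g_3\in\mathcal T$ with poles along
$E$ such that
\[
\ell_c(g_1)=\ell_c(g_2)=0,\qquad\ord_E(g_1/g_2)=m,\qquad\ell_c(g_3)=1/m .
\]
Let $T_1\subseteq\mathcal T$ be the integral closure in $L$ of
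$\Bbbk[g_1,g_2,g_3,N(a_1),N(a_2)]$, and let $U_1=\Spec T_1$. Complete a resolution
of $U_1$ to a model whose boundary has simple normal crossings and contains $E$.
We work on this model.

Every effective divisor supported on the boundary is at most a multiple of $Z$.
The boundary components other than $E$ form a negative definite system.
Otherwise they would support a nonzero effective nef divisor $D$, and
$2j_0Z_j\cdot D\ge H\cdot D>0$ would contradict \eqref{eq:orth}. By Grauert's
criterion they contract to points of a normal compact complex surface
$\mathcal Y=U_1\cup\bar E$. Let $y\in\bar E$ be the image of $c$.

Since $\mathbb A^2$ dominates $U_1$, the model has irregularity zero and carries
no nonzero $2$-form with logarithmic poles on the boundary. So the boundary has
no loops, and $\bar E$ is unibranch at $y$.

We claim that every curve $B\ne\bar E$ through $y$ is good. For a divisor $D$ on
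the model, let $D^*$ be the numerical pull-back of its image in $\mathcal Y$.
Thus $D^*$ is orthogonal to the contracted curves and has the same coefficients
as $D$ elsewhere. It is effective when $D$ is. For a curve $B$ of $U_1$, the
local intersection number $(B^*\cdot E)_c$ is positive exactly when its closure
contains $y$. Put $\Delta^*=(E^*-E)|_E$. If $\nu_c(g)=(n,i)$, then
\begin{equation}\label{eq:mumford}
i-n\Delta^*_c=\sum_{B\subset U_1}\ord_B(g)\,(B^*\cdot E)_c .
\end{equation}
Taking $g=g_1$ gives $\Delta_c^*\ge\Delta_c$.

Norms of elements of $S_{\le j}$ are sections of $jZ_j^*$, so the divisor
$(Z_j^*-E)|_E-\Delta^{(j)}$ is effective. Its degree $Z_j\cdot E^*-d_j$ tends to
zero by \eqref{eq:orth}. If $y\in B$ and $z_{V_0}(B)\ne0$, then by
Lemma~\ref{lem:Z}(3) its coefficient at $c$ is at least
\[
\Delta_c^*-\Delta_c+(B^*\cdot E)_c/(2j_0),
\]
and in any case it is at least $\Delta_c^*-\Delta_c$. Therefore
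$\Delta^*_c=\Delta_c$, and $z_{V_0}(B)=0$ for all $B$ through $y$. Also
$Z\cdot B>0$, because some element of $T_1$ is nonconstant on $B$.

It remains to prove $\alpha(B)=1$. By \eqref{eq:mumford}, neither $g_1$ nor $g_2$
vanishes on $B$. If $\alpha(B)\le0$, then by Lemma~\ref{lem:local}(2) the set
$[a_1,a_2]S_p$ lies in the maximal ideal of the valuation ring at $B$. Then $g_1$
vanishes on $B$, a contradiction. So $\omega$ has no poles near $y$ except along
$\bar E$.

Near $y$ the divisor of $g_1/g_2$ is $m\bar E$. Pass to the normalized cyclic
cover of the germ $(\mathcal Y,y)$ defined by $t_1^m=g_1/g_2$. It is unramified
outside $y$. The function $z_1=g_3t_1^{-\ord_Eg_3}$ is holomorphic, and $z_1^m$
restricts to a local parameter of $E$ at $c$. Hence the reduced curve $t_1=0$ is
unibranch, and $z_1$ is a local parameter on its normalization. So this curve is
smooth, and the cover is smooth with coordinates $t_1,z_1$.

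Write $\omega=t_1^{\alpha(E)-1}h\,dt_1\wedge dz_1$ with $h$ holomorphic. Then
$m\ell_c(\kappa_c)=1+\ord(h|_{t_1=0})$, so $h$ is a unit. This proves the claim.
Now \eqref{eq:mumford} gives $\ell_c(f)\ge0$.
\end{proof}

\begin{thm}\label{thm:kod}
The surface $U$ has logarithmic Kodaira dimension $-\infty$.
\end{thm}

\begin{proof}
Assume $f\omega^m$ is a nonzero logarithmic pluricanonical form. Then $f$ is
regular on $U$, and $\ord_Bf+m\alpha(B)\ge0$ for every prime divisor $B$. Blow up
$\mathcal X$ so that $\dv f$, $\dv\omega$ and the preimage of the boundary
together have simple normal crossings, and so that some curve has finite volume.
Among the finitely many curves of finite volume choose $E$ with the least ratio
$\ord_Ef/|\alpha(E)|$. Put $\alpha=\alpha(E)$ and $k=\ord_Ef\ge m|\alpha|>0$.

By adjunction,
\[
\sum_{c\in E}\big(1-\ell_c(\kappa_c)\big)=2-2g(E)-|\alpha|d<2 .
\]
By Proposition~\ref{prop:edge} all terms are non-negative. So
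$\ell_c(\kappa_c)\le0$ for at most one point $c$, and $\ell_c(f)\ge0$ at all
other points. By \eqref{eq:sum} the exceptional point exists, and
$\ell_c(f)\le-kd$ there.

Choose the coordinate $z$ at this point so that our divisor is contained in
$\{tz=0\}$, and let $E'=\{z=0\}$. Then $\nu_c(f)=(k,k')$ and
$\kappa_c=(\alpha,\alpha')$, where $k'=\ord_{E'}f$, $\alpha'=\alpha(E')$. We have
\[
k'\le k(\Delta_c-d),\qquad\alpha'\le\alpha\Delta_c,\qquad
0\le k'+m\alpha'\le(k+m\alpha)\Delta_c-kd .
\]
It follows successively that $\Delta_c>0$, $\alpha'<0$, $k'>0$, $\Delta_c>d$, and
$k'/|\alpha'|<k/|\alpha|$.

Let $s\in S$ and $\nu_c(N(s))=(-j,i)$. By \eqref{eq:sum}, $i+j\Delta_c\le jd$.
Since $N(s)$ is regular on $U$, it has no poles near $c$ outside $E\cup E'$, so
$\ord_{E'}N(s)\le i$. Thus $\deg_{E'}s\ge(\Delta_c-d)\deg_Es$. Hence $E'$ has
finite volume, contrary to the choice of $E$.
\end{proof}

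\subsection{Rulings and differential operators}

We need the following result (see also \cite[Ch.~3, \S2.5]{Mi}).

\begin{thm}[\cite{MT}]\label{thm:MT}
Let $U$ be a smooth complex surface of logarithmic Kodaira dimension $-\infty$,
with a simple normal crossings boundary that is not negative definite. Then one
of the following holds.
\begin{itemize}
\item[(a)] $U$ has an open subset isomorphic to the product of a curve and
$\mathbb A^1$.
\item[(b)] An open subset of $U$ has a proper birational morphism onto the
complement of a finite set in $\mathbb A^2/G$, where $G\subset\mathrm{GL}_2$ is a
finite non-cyclic group without pseudoreflections.
\end{itemize}
\end{thm}

This applies to our surface. In case (a) the curve is rational by the L\"uroth
theorem. So $L=\Bbbk(u,v)$, and all primes of $\Bbbk(u)[v]$ are good.

In case (b) all curves of $\mathbb A^2/G$ are good. Hence $\omega$ pulls back to
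a constant multiple of $d\xi\wedge d\zeta$, where $\xi,\zeta$ are linear
coordinates on $\mathbb A^2$. So $G\subset\mathrm{SL}_2$ and $-1\in G$. By
Hilbert's Theorem 90, $L=\Bbbk(u,v)$ with $\Bbbk(u)=\Bbbk(\zeta/\xi)^G$ and
$v\in\xi^2\Bbbk(\zeta/\xi)$. All primes of $\Bbbk(u)[v]$ other than $(v)$ are
good.

In both cases $\omega/(dv\wedge du)\in\Bbbk(u)$. Rescaling $v$, we get
$\omega=dv\wedge du$. Then $\eta-v\,du$ is closed, so $Q_p$ is isomorphic to the
quotient ring of
\[
\mathcal B=\Bbbk_p(\tau)[\partial],\qquad\tau^p=u,\quad\partial^p=v .
\]
The coefficients of the characteristic polynomials of $S_p$ lie in
$\Bbbk_p(u)[v]$. So $S_p$ is contained in a maximal order $\Lambda$ over this
ring. In case (a) we take any such order. In case (b) the choice matters, and we
make it as follows.

Let $O\supseteq S_p$ be a maximal order over $\Bbbk_p[\xi,\zeta]^G$. Put
$\mathcal A=\Bbbk_p[[\xi,\zeta]]$, with maximal ideal $\mathfrak m$. The form
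$\eta$ differs from a polynomial form in $\xi,\zeta$ by a closed one. So $Q_p$
splits over the fraction field of $\mathcal A$, and hence over that of
$\mathcal A^G$. Therefore the completion $\hat O$ at the origin is the
endomorphism ring of a reflexive module. In other words,
$\hat O=(\End_{\mathcal A}\mathcal E)^G$, where $\mathcal E=\mathcal A\otimes\Pi$
and $\Pi$ is a $p$-dimensional representation of $G$. Choose an irreducible
representation $\Pi_0$ of multiplicity $q\ge p/|G|$ in $\Pi$.

Let $\pi:\mathcal W\to\Spec\mathcal A$ be the blow-up of the origin, with
exceptional curve $\Gamma$. For a free $G$-equivariant $\mathcal A$-module
$\mathcal M$, let $\mathcal M^\flat$ be the double dual of the subsheaf of
$\pi^*\mathcal M$ generated by the $\Pi_0$-isotypic part of $\mathcal M$. This is
an additive functor to equivariant vector bundles. Outside $\Gamma$ we have
$\mathcal M^\flat=\pi^*\mathcal M$, since $G$ acts freely there. The element $-1$
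acts on $\mathcal M^\flat|_\Gamma$ by the same scalar as on $\Pi_0$.
Consequently $\End\mathcal E^\flat$ descends, at the generic point of $\Gamma$, to
a maximal order at the prime $(v)$, and this order contains $O$. Let $\Lambda$
coincide with this order at $(v)$, and with $O$ at the other primes.

Since $\mathcal B$ is a maximal order and a principal ideal domain, all maximal
orders are conjugate to it. So in both cases there is an $L_p$-isomorphism
$\rho_p:Q_p\to Q(\mathcal B)$ with $\rho_p(\Lambda)=\mathcal B$. From now on $E$
is the prime divisor $v=\infty$. We have $\alpha(E)=-1$, and $\deg_Ea$ is the
order of the operator $\rho_p(a)$.

Let $\mathbb F$ be the ultraproduct of the differential fields $\Bbbk_p(\tau)$.
It contains $F=\Bbbk(\tau)$ as the subfield of bounded elements. Roots of bounded
polynomials are bounded, so $F$ is algebraically closed in $\mathbb F$. Expanding
in powers of $\partial^{-1}$, we obtain an embedding
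\[
\rho:Q\to\mathbb F((\partial^{-1})),\qquad\rho(S)\subset\mathbb F[\partial].
\]

\begin{lem}\label{lem:symb}
There is a nonconstant $\theta\in F$ such that the leading terms of elements of
$\rho(Q)$ span the ring $F_0[\delta^{\pm1}]$, where $F_0=\Bbbk(\theta)$ and
$\delta=(\theta')^{-1}\partial$.
\end{lem}

\begin{proof}
If $\rho(a)=f\partial^j+\cdots$, then $N(a)=f^pv^j+\cdots$, so $f\in F$. The
leading terms of order zero form a field $F_0$. It is larger than $\Bbbk$, since
otherwise $S$ would have linear growth. So $F_0=\Bbbk(\theta)$. Some element has
leading term $f\partial^j$ with $j\ne0$. Its commutator with an element with
leading term $\theta$ has leading term $jf\theta'\partial^{j-1}$. The ratio of
the two gives $\delta$.
\end{proof}

In particular, $S$ has elements of all sufficiently large degrees. Choose
$s_1,s_2,s_3\in S$, with leading coefficients $f_1,f_2,f_3$, such that
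$\deg_Es_1=\deg_Es_2>0$, the ratio $f_2/f_1$ is nonconstant, and $\deg_Es_3$ is
prime to $\deg_Es_1$.

Call $\tau_1\in\Bbbk$ {\em general\/} if its components avoid certain finite
subsets of the fields $\Bbbk_p$, chosen so that the following holds. The
coefficients of all $\rho_p(a_i)$ are regular at $\tau_1$. The functions $f_1$,
$f_3$, $(f_2/f_1)'$ do not vanish there. The fibre $B_1=\{u=\tau_1^p\}$ is good.
In case (b), the preimage $\tilde B_1$ of this fibre in $\mathcal W$ consists of
$|G|/2$ disjoint lines on which $v/\xi^2$ is invertible, and near $\tilde B_1$
the sheaf $\End\mathcal E^\flat$ is the pull-back of
$\rho_p^{-1}(\Bbbk_p[\tau][\partial])$. The last condition holds away from
finitely many fibres, because both sheaves are locally free and agree there in
codimension one.

Let $\mathcal B_1\subset\mathcal B$ be the ring of operators with coefficients
regular at a general point $\tau_1$. For $l\ge1$ consider the left ideal
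\[
I=I(\tau_1,l)=\{s\in S\mid\rho_p(s)\in\mathcal B_1(\tau-\tau_1)^l\}.
\]
For nonzero $b_1,b_2\in I$, write the common part of the divisors of $N(b_1)$ and
$N(b_2)$ on $U$ as $lB_1+C$. The divisor $C=C(b_1,b_2)$ is effective.

\begin{lem}\label{lem:poles}
There is a constant $\mu'$, independent of $\tau_1$, $l$, $b_1$, $b_2$, with the
following property. For every finite-dimensional space
$M\subseteq b_1^{-1}S\cap b_2^{-1}S$ there is a nonzero $g\in\mathbb F[\partial]$
of order at most $\mu'\deg C$ such that $g\rho(M)\subset\mathbb F[\partial]$.
\end{lem}

\begin{proof}
Write $\mathcal B+\rho_p(M)\mathcal B=g_p^{-1}\mathcal B$ with
$g_p\in\mathcal B$. The order of $g_p$ is the degree of $\Nrd g_p$ in $v$. Since
$g_p$ divides $\rho_p(b_1)$ and $\rho_p(b_2)$ on the right, the multiplicity of a
good prime in $\Nrd g_p$ does not exceed its multiplicity in $C$. This settles
case (a). In case (b) we must also bound the multiplicity of $(v)$.

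Put $\mathcal E'=b_1^{-1}\mathcal E\cap b_2^{-1}\mathcal E$; it is reflexive,
hence free. Elements of $M$ map $\mathcal E$ to $\mathcal E'$, and so they map
$\mathcal E^\flat$ to $\mathcal E'^\flat$. It suffices to bound the length of
$\mathcal E'^\flat/\mathcal E^\flat$ at the generic point of $\Gamma$.

Let $w=\rho_p^{-1}((\tau-\tau_1)^l)$. Let $\mathcal F$ be the bundle on
$\mathcal W$ equal to $w^{-1}\mathcal E^\flat$ near $\tilde B_1$ and to
$\mathcal E^\flat$ elsewhere. Its sections over $\mathcal W\setminus\Gamma$ form
a free module $\mathcal E_1$, and
$\mathcal E\subseteq\mathcal E_1\subseteq\mathcal E'$. We first show that
$\mathcal E_1^\flat=\mathcal E^\flat$ at the generic point of $\Gamma$. For this
it is enough to extend all $\Pi_0$-isotypic sections of $\mathcal F$ across
$\Gamma$, so we prove that the $\Pi_0$-part of $H^1_\Gamma(\mathcal F)$ vanishes.

For a bundle $\mathcal G$ on $\mathcal W$, the space $H^1_\Gamma(\mathcal G)$ is
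dual to $H^1(\mathcal G^\vee(\Gamma))$ \cite{Li}. Suppose $-1$ acts on
$\mathcal G|_\Gamma$ as it does on $\Pi_0$. Then it acts on
$\mathcal G^\vee(\Gamma)|_\Gamma\otimes\Pi_0$ as $-1$. So the $\Pi_0$-part of
$H^1_\Gamma(\mathcal G)$ vanishes if and only if
\begin{equation}\label{eq:van}
H^1(\mathcal G^\vee\otimes\Pi_0)^G=0 .
\end{equation}
This holds for $\mathcal G=\mathcal E^\flat$. Indeed, its $\Pi_0$-isotypic
sections extend by construction, and $H^1(\mathcal E^\flat)=0$ because
$\mathcal E^\flat$ is globally generated outside a finite set.

To deduce \eqref{eq:van} for $\mathcal F$, we need the surjectivity of
\begin{equation}\label{eq:surj}
H^0(\mathcal E^{\flat\vee}\otimes\Pi_0^{\oplus q})^G\to
H^0\big((\mathcal E^{\flat\vee}/\mathcal F^\vee)\otimes\Pi_0^{\oplus q}\big)^G .
\end{equation}
Let $e_0\in\hat O$ be the projection onto $\mathcal A\otimes\Pi_0^{\oplus q}$.
Put $P=\mathcal B_1/\mathcal B_1(\tau-\tau_1)^l$, and let $\hat P$ be its
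completion at $v=0$. Then \eqref{eq:surj} is the map $e_0\hat O\to e_0\hat P$
given by the action on the class of $1$.

In every degree above a bound depending only on $l$, the leading coefficients of
monomials in $s_1,s_2,s_3$ span $\Bbbk_p[\tau]/(\tau-\tau_1)^l$. So the
codimension of $S_p\cdot1$ in $P$ is bounded independently of $p$, and the same
is true of the dimension of $\hat P/\hat O\cdot1$. But $e_0\hat Oe_0$ is a ring
of $q\times q$ matrices, and $q\ge p/|G|$. So $e_0$ annihilates this quotient for
large $p$, and \eqref{eq:surj} is surjective.

It remains to compare $\mathcal E_1^\flat$ with $\mathcal E'^\flat$. Let
$h\in\mathcal A$ be the determinant of the inclusion
$\mathcal E_1\subseteq\mathcal E'$, and let $o$ be its order at the origin. The
divisor of $h$ is at most the pull-back of $C$, so $o=O(\deg C)$. Split off a
maximal common equivariant direct summand of $\mathcal E_1$ and $\mathcal E'$. The
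complements satisfy $\mathcal M_1\subseteq\mathfrak m\mathcal M'$, so their rank
is at most $o$. At the generic point of $\Gamma$, the length of
$\pi^*\mathcal M'/\pi^*\mathcal M_1$ is $o$. The length of
$\pi^*\mathcal M_1/\mathcal M_1^\flat$ is at most the rank times a constant
depending only on $G$. Hence $\mathcal E'^\flat/\mathcal E_1^\flat$ has length
$O(\deg C)$.
\end{proof}

\subsection{Fractions with poles along fibres}

\begin{prop}\label{prop:large}
There exist $n\ge0$, a nonzero $g\in\mathbb F[\partial]$, and a subspace
$M\subset Q$ of dimension greater than $(n+1)(n+2)/2$ such that $g\rho(M)$
consists of differential operators of order at most $n$.
\end{prop}

\begin{proof}
If $E$ does not have finite volume, take $g=1$ and $M=S_{\le n}$ for a suitable
$n$. Suppose $E$ has finite volume. Write $x_+=\max(x,0)$. If $\ell_c\ge-\gamma_c$
on the nonzero elements of a subspace $M\subseteq Q$, and $\gamma=\sum\gamma_c$,
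then $\dim\gr_jM\le(dj+\gamma+1)_+$. Therefore
\begin{equation}\label{eq:upper}
\dim M_{\le n}\le(dn+\gamma)_+^2/(2d)+O(n+|\gamma|).
\end{equation}

We choose in turn a small $\varepsilon<1/10$ and large integers $k_1$, $k_2$,
$l$, each depending on the preceding ones. Put $J=k_1l$ and $n=k_2l$. None of
these choices will depend on the general point $\tau_1$. Let $I=I(\tau_1,l)$ and
$c_1=E\cap B_1$. Then $\ell_{c_1}(a)$ is the order at $\tau_1$ of the leading
coefficient of $\rho(a)$. So $\ell_{c_1}\ge l$ on $I\setminus\{0\}$.

{\em Choice of two denominators.} The codimension of $I_{\le J}$ in $S_{\le J}$
is at most $l(J+1)$. Hence there is $j\le J$ with
$\dim\gr_jI>(dj-(1+\varepsilon)l)_+$. Indeed, otherwise summation would give
\[
dJ^2/2-lJ-o(J^2)\le dJ^2/2-(1+\varepsilon)lJ+O(l^2+J),
\]
which is false for large $k_1$ and $l$. Note that $j\ge l/d$. Take two general
elements $b_1,b_2\in I$ of degree $j$. The function $N(b_1)/N(b_2)$ has degree at
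least $dj-(1+2\varepsilon)l$ on $E$. By \eqref{eq:sum},
\begin{equation}\label{eq:gcd}
\sum_{c\ne c_1}\min(\ell_c(b_1),\ell_c(b_2))\le2\varepsilon l .
\end{equation}

The norms $N(b_1),N(b_2)$ span a pencil in $jZ_j$ whose fixed part is at least
$lB_1+C$. Its moving part $D$ is nef, so
\[
dj-(1+2\varepsilon)l\le D\cdot E\le D\cdot Z_j\le dj-lZ_j\cdot B_1-Z_j\cdot C .
\]
The norm of the largest power of $s_1$ in $S_{\le j}$ shows that
$Z_j\cdot B_1\ge1-\varepsilon$. Hence $Z_j\cdot C\le3\varepsilon l$. Since
$Z\le2j_0Z_j$ and neither divisor contains a good curve, Lemma~\ref{lem:U} gives
\begin{equation}\label{eq:C}
\deg C\le6j_0\varepsilon l/\mu .
\end{equation}

{\em Counting the fractions.} Let $I'=Sb_1\cap Sb_2$, let $\gamma_c$ be the
infimum of $\ell_c$ on $I'\setminus\{0\}$, and put $\gamma=\sum\gamma_c$. Since
$Sb_1+Sb_2\subseteq I$, we have
\[
2\dim S_{\le n-j}\le\dim I_{\le n}+\dim I'_{\le n}.
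\]
If $\gamma\ge2dj-(1-\varepsilon)l$, then \eqref{eq:upper} and
Proposition~\ref{prop:vol} turn this into $\varepsilon ln\le O(J^2)+o(n^2)$,
which is false for large $k_2$ and $l$. So $\gamma<2dj-(1-\varepsilon)l$.

Since $I'(b_1^{-1}S+b_2^{-1}S)\subseteq S$, estimate \eqref{eq:upper} applies to
$b_1^{-1}S+b_2^{-1}S$ with this $\gamma$. Hence the space
$M_1=b_1^{-1}S_{\le n+j}\cap b_2^{-1}S_{\le n+j}$ satisfies
\[
\dim M_1\ge2\dim S_{\le n+j}-(dn+\gamma)^2/(2d)-O(n)
\ge dn^2/2+(1-2\varepsilon)ln .
\]
Let $M_1^0$ consist of those $a\in M_1$ for which all coefficients of the series
$\rho_p(a)$ are regular at $\tau_1$. On this subspace $\ell_{c_1}\ge0$, and
$\ell_c\ge-\min(\ell_c(b_1),\ell_c(b_2))$ for all $c$. By \eqref{eq:upper} and
\eqref{eq:gcd}, $\dim M_1^0\le dn^2/2+3\varepsilon ln$. Thus
$\dim M_1/M_1^0\ge ln/2$.

{\em Varying the fibre.} The poles of the coefficients of a series $\rho_p(a)$
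form a finite set. So we can choose general points $\tau_1,\dots,\tau_{12k_2}$ one
after another, with spaces $M_i$ as above, so that the elements of
$M_1,\dots,M_{i-1}$ are regular at $\tau_i$. Then
$M_i\cap\sum_{k<i}M_k\subseteq M_i^0$. Hence $M=\sum M_i$ has dimension at least
$6k_2ln=6n^2$.

Lemma~\ref{lem:poles} gives a denominator for each $M_i$. Let $g$ be their least
common left multiple. By \eqref{eq:C}, its order is at most
$72j_0\mu'\varepsilon n/\mu$. This does not exceed $n$ if $\varepsilon$ was chosen
small enough. Then $g\rho(M)$ consists of differential operators of order at most
$2n$, and $6n^2>(2n+1)(2n+2)/2$.
\end{proof}

\subsection{Quotient rings and irreducible subalgebras of $A_1$}

It remains to replace $\mathbb F$ by $F$. We do this first for formal series, in
the notation of Lemma~\ref{lem:symb}.

\begin{lem}\label{lem:dress}
After replacing $\delta$ by $\delta+e$ for some $e\in\mathbb F$, there is a
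series $\Phi\in1+\delta^{-1}\mathbb F[[\delta^{-1}]]$ such that
$\Phi^{-1}\rho(Q)\Phi$ is a dense subring of $F_0((\delta^{-1}))$.
\end{lem}

\begin{proof}
Take $x_1=\theta+c\delta^{-1}+\cdots$ and $x_2=\delta+\cdots$ in $\rho(Q)$. Then
$[x_2,x_1]=1+(dc/d\theta)\delta^{-1}+\cdots$, so $dc/d\theta\in F_0$. The
rational form $(dc/d\theta)\,d\theta$ is exact in $\Bbbk_p(\tau)$ for almost all
$p$. So it has no residues, and it equals $dc_0$ for some $c_0\in F_0$.
Subtracting from $x_1$ an element with leading term $c_0\delta^{-1}$, we may
assume $c_p\in\Bbbk_p(u)$.

Write $x_1=\theta(1+c\theta'\theta^{-1}\partial^{-1})(1+y)$, where $y$ has order
at most $-2$. The element $f\partial^j$ is a commutator unless
$j\equiv-1\pmod p$, and $\Trd(f\partial^{-pk-1})\in v^{-k-1}\Bbbk_p(u)$. So
$\Trd y^i$ and $\Nrd y$ are divisible by $v^{-2}$, and Newton's formulas give
$\Nrd(1+y)\equiv1\pmod{v^{-2}}$. By Jacobson's formula,
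$\Nrd(\partial+f)=v+f^p+f^{(p-1)}$, and $f^p+f^{(p-1)}=0$ for
$f=\theta'/\theta$. It follows that
\[
\Nrd x_1=\theta^p+(c_p^p-c_p)(\theta')^pv^{-1}+\cdots .
\]
Thus $c_p^p-c_p$ has bounded degree in $u$, which forces $c\in\Bbbk$. After one
more subtraction, $c=0$.

Conjugation by $1+w\delta^{-i}$ changes the coefficient of $\delta^{-i-1}$ in
$x_1$ by $\pm iw$ and keeps the higher coefficients. So there is $\Phi$ with
$\Phi^{-1}x_1\Phi=\theta$. The closure $\mathcal Q$ of $\Phi^{-1}\rho(Q)\Phi$
contains $F_0$ and an element $x_3=\delta+e+e_i\delta^{-i}+\cdots$, $i\ge1$. The
series $[x_3,\theta]-1$ starts with $-ie_i\delta^{-i-1}$, so $e_i\in F_0$.
Subtracting $e_ix_3^{-i}$ and repeating, we obtain $\delta+e\in\mathcal Q$. By
Lemma~\ref{lem:symb}, $\mathcal Q=F_0(((\delta+e)^{-1}))$.
\end{proof}

Put
\[
\rho_0=\Phi^{-1}\rho\,\Phi,\qquad\mathcal V=F((\delta^{-1})),\qquad
W=\mathbb F[\delta]\Phi .
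\]
We write coefficients on the left, and let $Q$ act on series by right
multiplication through $\rho_0$. This action is $\mathbb F$-linear and preserves
$\mathcal V$. The space $W$ is stable under $S$, and its nonzero elements have
non-negative order.

\begin{lem}\label{lem:rat}
$W\cap\mathcal V\ne0$.
\end{lem}

\begin{proof}
Define the {\em rank\/} of a series as the dimension over $F$ of the span of its
coefficients. Take $g$, $M$, $n$ from Proposition~\ref{prop:large}. We first show
that $g\Phi\in W$ has finite rank.

For $a\in M$, the series $g\Phi\rho_0(a)=g\rho(a)\Phi$ lies in $W$ and has order
at most $n$. Its coefficient of $\delta^{n-i}$ lies in the $F$-span of the first
$i+1$ coefficients of $g\Phi$. An element of $W$ is determined by its
coefficients of non-negative powers. So these series span an $F$-space of
dimension at most $(n+1)(n+2)/2$, and some nonzero $\chi\in F\otimes_\Bbbk M$
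annihilates $g\Phi$.

Right multiplication by $f\in F_0$ is the operator $\sum_kf^{(k)}\nabla^k/k!$,
where $\nabla=d/d\delta$ and $f^{(k)}=d^kf/d\theta^k$. So $\chi$ acts as
$\sum c_{jk}\delta^j\nabla^k$, with $c_{jk}\in F$ and $j$ bounded above. By the
Wronskian criterion, not all $c_{jk}$ vanish. Let $i$ be the largest value of
$j-k$ that occurs. Then $\chi$ sends $\delta^m$ to $q(m)\delta^{m+i}$ plus lower
terms, where $q$ is a nonzero polynomial. Whenever $q(m)\ne0$, the coefficient of
$\delta^m$ in $g\Phi$ is therefore an $F$-linear combination of the higher ones.
So the rank is finite.

In the rest of the proof we may extend scalars from $F$ to a finite extension.
Indeed, $\mathbb F$ remains a field, and the assertion descends by taking
components. Choose the extension and a nonzero $P\in W$ so that the rank $k$ of
$P$ is minimal. If $k=1$, we are done. Assume $k\ge2$, and write
$P=\sum_{i=1}^kc_iP_i$ with $c_i\in\mathbb F$, $P_i\in\mathcal V$. Let
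$Y\subset\mathcal V^k$ be the $F\otimes S$-module generated by $(P_1,\dots,P_k)$.
The map $y\mapsto\sum c_iy_i$ embeds $Y$ into $W$ and preserves order. Let
$\mathcal C\subseteq F^k$ be the span of the leading coefficients of elements
of~$Y$.

Suppose $\dim\mathcal C=1$. After a change of basis, $\mathcal C$ is the first
coordinate line. Then $y_1\mapsto y_2$ is a well-defined $F\otimes S$-linear map
that strictly lowers order. It extends to the $Q$-span of its domain, and then by
continuity to $\mathcal V$. The extension commutes with right multiplication by
$F_0((\delta^{-1}))$. So the image of $1$ commutes with $\theta$ and has negative
order. Hence this image is zero, and the whole map is zero. Then $P_2=0$, a
contradiction.

Thus $\dim\mathcal C\ge2$. Since $S$ has elements of all large degrees, every
nonzero vector of $\mathcal C$ is a leading coefficient in each large order. So
$\dim_FY_{\le j}>j+1=\dim_{\mathbb F}W_{\le j}$ for some $j$. Therefore the map
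$y\mapsto\sum c_iy_i$ is not injective on $\mathbb F\otimes_FY_{\le j}$. The
points $(c_1:\dots:c_k)$ with this property form a closed subset of
$\mathbb P^{k-1}$ defined over $F$. It is nonempty, so it has a point over a
finite extension of $F$. Over that extension, $Y$ has a nonzero element with
linearly dependent components. Its image in $W$ has rank less than $k$, a
contradiction.
\end{proof}

\begin{thm}\label{thm:main}
Let $\Bbbk$ be an algebraically closed field of characteristic zero, and let $S$
be a noncommutative subalgebra of $A_1$. Then $Q(S)\simeq D_1$ as
$\Bbbk$-algebras. If $S$ is finitely generated, then there is such an isomorphism
that carries $S$ into $\Bbbk(x)[\partial]$.
\end{thm}

\begin{proof}
By (F2), $Q(S)$ is the quotient ring of a finitely generated subalgebra of $S$.
So let $S=\Bbbk\langle a_1,\dots,a_r\rangle$. We have to find $a,b\in Q(S)$ with
$[b,a]=1$ and $a_i\in\Bbbk(a)[b]$. After clearing denominators, this means the
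solvability, for some choice of degrees, of a finite system of polynomial
equations and inequations over the field generated by the coefficients of the
$a_i$. By the Nullstellensatz, it does not depend on the algebraically closed
field containing these coefficients. So we may assume that $\Bbbk$ is the
ultraproduct considered above.

The space $W\cap\mathcal V$ is a nonzero left $F[\delta]$-module, and the orders
of its nonzero elements are non-negative. By the division algorithm it equals
$F[\delta]\Phi_0$, where $\Phi_0$ is a nonzero element of least order. Since it is
stable under $S$, the formula
\[
\iota(s)=\Phi_0\,\rho_0(s)\,\Phi_0^{-1}
\]
defines an embedding of $S$ into $F[\delta]\simeq\Bbbk(x)[\partial]$. Its image
lies in some $A_1[h^{-1}]$.

Write $\Phi_0=P\Phi$ with $P\in\mathbb F[\partial]$. Then
$\iota(a_i)P=P\rho(a_i)$ in $\mathbb F[\partial]$. So for almost all $p$ the
reductions of the $\iota(a_i)$ are simultaneously conjugate to the $\rho_p(a_i)$.
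Hence they generate the whole division algebra $Q(\mathcal B)$. Applying
Lemma~\ref{lem:index} to $\iota(S)$, we see that $D_1$ has dimension one over
$Q(\iota(S))$.
\end{proof}

\begin{cor}
Every subalgebra of $A_1$ acting irreducibly on $\Bbbk[x]$ is isomorphic to an
order in the Weyl skew field $D_1$. In particular, any two such subalgebras are
birationally equivalent.
\end{cor}

\begin{proof}
A commutative algebra with a faithful irreducible module is a field. The
invertible elements of $A_1$ are scalars, and $\Bbbk$ does not act irreducibly on
$\Bbbk[x]$. So the subalgebra is noncommutative, and Theorem~\ref{thm:main}
applies.
\end{proof}

\end{document}
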